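\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Sharp boundary value theorems]{Sharp boundary value theorems for holomorphic functions and the heat equation in translation-invariant quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the holomorphic functions on a tube that have boundary values in the distribution space $\D'_X$ attached to a translation-invariant quasi-Banach space $X$. Neither duality, nor local convexity, nor temperedness is required of $X$. Over every bounded convex base, the growth exponent of the function is exactly the Besov order of its boundary values. We then determine all bounded connected bases over which polynomial growth implies the existence of boundary values and, for Banach spaces and weighted $L^q$ spaces, all sets on which it suffices to test the growth. A heat kernel characterization with the exact exponent is also given. These results improve the main theorems of Dimovski, Pilipovi\'c, and Vindas on the spaces $\D'_{E'_\ast}$.
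\end{abstract}

\maketitle

\section{Introduction}

This article concerns the relation between the growth of a holomorphic function $F$ on a tube $\R^n+iV$ and its boundary values, when the slices $F^y=F(\,\cdot+iy)$ are measured in a translation-invariant space. Our starting point is a theorem of Dimovski, Pilipovi\'c, and Vindas \cite[Thm.~3.3]{DPV}. Let $E$ be a translation-invariant Banach space of tempered distributions in which $\mathcal S(\R^n)$ is dense and whose translation group grows polynomially. Let $\D'_{E'_\ast}$ be the associated distribution space \cite{dpv}, and let $C(r)$ be an open convex cone truncated at radius $r$. Suppose that the slices with $|y|>r'$ are bounded in $\D'_{E'_\ast}$ for each $r'>0$. The theorem states that $F^y$ has a strong limit in $\D'_{E'_\ast}$ as $y\to0$ if and only if all slices form a bounded set, and if and only if
\[
\|F^y\|_{E'}\le M\operatorname{dist}(y,\partial C(r))^{-\kappa}\quad\text{for some }M\text{ and }\kappa .
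\]

We improve this result in four respects. First, $E'$ is replaced by any quasi-Banach space $X$ of distributions or of locally $L^q$ functions on which translations act in a locally bounded way. This admits $L^q$ with $q<1$, weak $L^1$, and exponential weights. Second, we identify the exponent: over any bounded convex base, growth of order $\kappa$ is equivalent to having boundary values bounded in the Besov space $B_X^{-\kappa}$ (Theorem~\ref{thconvex}). Third, we find the exact class of bounded connected bases for which growth implies boundary values. These are the bases in which every cap of depth $t$ contains a ball of radius $ct^N$ (Theorem~\ref{thbases}). Fourth, we characterize the sets of slices on which the growth has to be checked (Theorems~\ref{ththick} and~\ref{thcone}). In the setting of \cite{DPV}, for instance, the cone need only be connected, and the slices at $y=2^{-2^k}b$ on a single ray suffice. For an acute cone the slices at $y=2^{-k!}b$ do not suffice, while for a cone that is not acute no growth condition is needed.

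The scalar theory is classical; see \cite{CM,Straube}. Work later than \cite{DPV} treats vector-valued Hardy spaces \cite{CPV}, weighted Hardy spaces on tubes \cite{DW}, and ultradistributional boundary values for hypoelliptic operators \cite{DK}. For Lebesgue norms, the correspondence between growth and Besov regularity goes back to Hardy and Littlewood. It has been developed for the half-plane \cite{RT} and, with weights and Besov spaces adapted to the cone, for symmetric cones and homogeneous Siegel domains \cite{BBGR,CP}. To our knowledge, the correspondence for general quasi-Banach spaces and the characterizations of bases and testing sets are new.

Our method also applies to the heat kernel method of Matsuzawa \cite{M}. We show that $B_X^{-2\kappa}$ consists of the initial values of the solutions to the heat equation with $\|U(\,\cdot\,,t)\|_X=O(t^{-\kappa})$. This sharpens and extends \cite[Thm.~7.2]{DPV}. For $X=L^q$ it is the known thermic characterization \cite[Sect.~2.6.4]{T}.

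The proofs in \cite{DPV} use duality, the convolution module structure of $E'$, and Bochner integrals. None of these is available here. After the preliminaries of Section~\ref{preli}, we develop a substitute in Section~\ref{discrete}: on solutions of the Cauchy--Riemann or heat equations, integrals can be replaced by series of point evaluations with $\ell^p$ coefficients. Section~\ref{convex} treats convex bases, Section~\ref{general} general bases and testing sets, and Section~\ref{heat} the heat equation.

\section{Preliminaries}\label{preli}

We write $\D=\D(\R^n)$, $T_hg=g(\,\cdot+h)$, $\varphi_t=t^{-n}\varphi(\,\cdot/t)$, and $z^2=\sum z_j^2$. Closed balls are denoted by $\overline B(y,R)$, or by $\overline B(R)$ if $y=0$. The space $\D_R$ consists of the test functions supported in $\overline B(R)$. We fix an arbitrary $\phi\in\D_1$ with $\int\phi=1$. The total variation of a complex measure is $\|\mu\|$. The symbol $\lesssim$ denotes an inequality up to a constant independent of the running variables.

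\subsection{Tubes and cones}
For an open set $V$ we put $T^V=\R^n+iV$ and
\[
d_V(y)=\min\{1,\operatorname{dist}(y,\partial V)\}.
\]
This function is concave on $V$ if $V$ is convex, and comparable to the distance if $V$ is bounded. A domain is a nonempty connected open set, and $\ch$ denotes the convex hull. For an open cone $C$, set $C(r)=\{y\in C:|y|<r\}$ and $C^\ast=\{\xi:\xi\cdot y\ge0\text{ for }y\in C\}$. The cone is acute if $C^\ast$ has interior points. We use Bochner's tube theorem \cite[Thm.~2.5.10]{H}: if $V$ is a domain, every holomorphic function on $T^V$ extends holomorphically to $T^{\ch V}$.

\subsection{Translation-invariant quasi-Banach spaces}
Throughout, $X$ is a quasi-Banach space such that:
\begin{itemize}
\item[(X1)] $X$ is continuously included in $\D'$, or in $L^q_{\rm loc}(\R^n)$ for some $q\in(0,\infty)$;
\item[(X2)] $T_hX\subseteq X$ for all $h$, and $\sup_{|h|\le1}\|T_h\|_{X\to X}<\infty$.
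\end{itemize}
Then $\|T_h\|\lesssim e^{a|h|}$ for some $a\ge0$. By the Aoki--Rolewicz theorem we may assume that $\|f+g\|_X^p\le\|f\|_X^p+\|g\|_X^p$ for some $p\in(0,1]$. We fix $a$ and $p$ and put
\[
\gamma=n(1/p-1).
\]
We set $\|g\|_X=\infty$ if $g\notin X$. By (X1), a Cauchy sequence in $X$ of continuous functions that converges locally uniformly has the same limit in $X$. In particular,
\begin{equation}\label{sum}
\Big\|\sum g_k\Big\|_X^p\le\sum\|g_k\|_X^p
\end{equation}
for every locally uniformly convergent series of continuous functions. All integrals of functions below are taken pointwise.

Some results of Section~\ref{general} use plurisubharmonicity of the quasi-norm (cf.\ \cite{K2}), in the following form:
\begin{itemize}
\item[(P)] for each bounded sequence $(g_k)$ in $X$, the function $\zeta\mapsto\|\sum\zeta^kg_k\|_X^p$ is subharmonic in the unit disc.
\end{itemize}
It is assumed only where explicitly mentioned. Every Banach space satisfies it.

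\begin{example}
Let $\eta>0$ be measurable with $\eta(x+h)\lesssim e^{a|h|}\eta(x)$. The space $L^q_\eta$, $0<q\le\infty$, with quasi-norm $\|g\eta\|_{L^q}$ satisfies (X1), (X2), and (P) with $p=\min\{1,q\}$. For $q<1$, (P) follows by integrating the subharmonic functions $|\sum_{k\le N}\zeta^kg_k(x)\eta(x)|^q$ in $x$ and letting $N\to\infty$. Lorentz spaces, local Hardy spaces, and the spaces $E$, $E'$, $E'_\ast$ of \cite{DPV} also satisfy (X1) and (X2).
\end{example}

\subsection{The distribution spaces $\D'_X$ and $B_X^{-s}$}
Let
\[
\D'_X=\{f\in\D':f*\varphi\in X\text{ for all }\varphi\in\D\},
\]
with the topology given by the $p$-seminorms $\|f*\varphi\|_X$. For $s>0$, let $B_X^{-s}$ be the space of those $f\in\D'$ for which the $p$-seminorms
\[
\sup_{0<t\le1}t^s\|f*\varphi_t\|_X,\qquad\varphi\in\D,
\]
are finite. For $X=L^q$ this is the description of the Besov space $B^{-s}_{q,\infty}$ by local means \cite{T}. We use the closed graph and Banach--Steinhaus theorems for complete metrizable vector spaces \cite[Ch.~2]{R}; they do not require local convexity.

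\begin{lemma}\label{lbounded}
\begin{itemize}
\item[$(a)$] Every bounded subset of $\D'_X$ is bounded in some $B_X^{-s}$.
\item[$(b)$] If $\mathcal B$ is bounded in $B_X^{-s}$ and $R>0$, there is $N$ such that $\|f*\varphi_t\|_X\lesssim t^{-s}\|\varphi\|_{C^N}$ for $f\in\mathcal B$, $\varphi\in\D_R$, and $0<t\le R$.
\item[$(c)$] If $f\in\D'_X$, there is $N$ such that $|(f*\varphi)(x)|\lesssim e^{a|x|}\|\varphi\|_{C^N}$ for $\varphi\in\D_1$.
\end{itemize}
\end{lemma}

\begin{proof}
The maps $\D_R\ni\varphi\mapsto f*\varphi_t\in X$ have closed graphs, so they are continuous. The Banach--Steinhaus theorem gives $(b)$; note that $\varphi_t=(\varphi_R)_{t/R}$. For $f$ in a bounded subset of $\D'_X$ it gives
\begin{equation}\label{equi}
\|f*\varphi\|_X\lesssim\|\varphi\|_{C^N},\qquad\varphi\in\D_R.
\end{equation}
By a partition of unity and (X2), $N$ can be taken independent of $R$. Thus $(a)$ holds with $s=N+n$.

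For $(c)$, we must show that the distributions $g=e^{-a|h|}T_hf$, which are bounded in $\D'_X$, are bounded in $\D'$. If $X\subset\D'$ continuously, the numbers $(g*\varphi*\psi)(0)$ are bounded for fixed $\varphi,\psi\in\D$. This suffices, because every test function is a finite sum of convolutions $\varphi*\psi$ \cite{DM}.

If $X\subset L^q_{\rm loc}$, take $\chi\in\D_3$ equal to $1$ on $\overline B(2)$ and put $\chi_k=e^{ik\cdot x}\chi$ for $k\in\mathbb Z^n$. By \eqref{equi}, for a large integer $L$,
\[
\int_{|x|\le1}\sum_k(1+|k|)^{-Lq}|(g*\chi_k)(x)|^q\,dx\lesssim1.
\]
Hence there is $x_g\in\overline B(1)$ with $|(g*\chi_k)(x_g)|\lesssim(1+|k|)^L$ for all $k$. Expanding $\psi\in\D_2$ in a Fourier series, we get $|(g*\psi)(x_g)|\lesssim\|\psi\|_{C^{L+n+1}}$. Now take $\psi=T_{-x_g}\varphi$ with $\varphi\in\D_1$.
\end{proof}

\begin{remark}\label{rsame}
Let $X=E'$, with $E$ as in \cite{DPV}. Since translations grow polynomially, the proof of $(c)$ shows that $\D'_X\subset\mathcal S'$. A partition of unity extends \eqref{equi} to $\varphi\in\mathcal S$, with a continuous norm of $\mathcal S$ on the right. Moreover, $f*\varphi$ lies in $E'_\ast=\{g\in E':\lim_{h\to0}\|T_hg-g\|_{E'}=0\}$. By \cite[Thms.~2.2 and~2.3]{DPV}, boundedness and sequential convergence in $\D'_{E'_\ast}$ are equivalent to boundedness and convergence in $E'_\ast$ after convolution with each $\varphi\in\mathcal S$. Thus $\D'_{X}=\D'_{E'_\ast}$, with the same bounded sets and convergent sequences. For this $X$, our boundary values are therefore strong limits in $\D'_{E'_\ast}$.
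\end{remark}

\section{Discrete reproducing formulas}\label{discrete}

In this section a \emph{solution} is a smooth function $U(x,y)$, with $x\in\R^n$ and $y\in\R^d$, of one of two kinds:
\begin{itemize}
\item $d=n$, $m=1$, and $U$ is holomorphic in $x+iy$;
\item $d=1$, $m=2$, and $\partial_yU=\Delta_xU$.
\end{itemize}
We write $U^y=U(\,\cdot\,,y)$, and convolutions act in $x$. Solutions are preserved by translations and by the dilations $\Lambda_r(x,y)=(rx,r^my)$. They obey the standard interior estimate
\begin{equation}\label{grad}
|\nabla U(w)|\lesssim\varepsilon^{-2}\sup_{\overline B(w,\varepsilon)}|U|,\qquad0<\varepsilon\le1.
\end{equation}
Put $Q_r=\{(x,y):|x|\le r,\ |y|\le r^m\}$, so that $Q_r+Q_{r'}\subseteq Q_{r+r'}$.

The idea of representing an analytic functional by rapidly decreasing point masses is due to Wolff and Denjoy \cite{W,De}. We need the following version.

\begin{lemma}\label{ldisc}
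For each complex measure $\mu$ on $Q_r$ there are $w_k\in Q_{2r}$ and $c_k\in\mathbb C$ such that $\sum|c_k|^p\lesssim\|\mu\|^p$ and
\[
\int U\,d\mu=\sum_kc_kU(w_k)
\]
for all solutions $U$ near $Q_{2r}$. The constant depends only on $n$ and $p$.
\end{lemma}

\begin{proof}
By dilation we may take $r=1$. Put $\varepsilon_j=(j+2)^{-2}$, $K_0=Q_1$, and $K_{j+1}=K_j+\overline B(\varepsilon_j)$. These are convex compact subsets of $Q_2$. Let $\mu_0=\mu$.

Given a measure $\mu_j$ on $K_j$, partition $K_j$ into $O((j+2)^{4(n+d)})$ Borel sets of diameter at most $c\varepsilon_j^2$. Let $\nu_j$ be obtained by moving the mass of each set to one of its points. If the constant $c$ is small, \eqref{grad} gives
\[
\Big|\int U\,d(\mu_j-\nu_j)\Big|\le\tfrac12\|\mu_j\|\sup_{K_{j+1}}|U|.
\]
By the Hahn--Banach and Riesz theorems, $\mu_j-\nu_j$ agrees on solutions with a measure $\mu_{j+1}$ on $K_{j+1}$ such that $\|\mu_{j+1}\|\le\|\mu_j\|/2$. Hence $\mu=\sum\nu_j$ on solutions. The sum of the $p$-th powers of the moduli of all the point masses is $\lesssim\|\mu\|^p\sum_j(j+2)^{4(n+d)}2^{-jp}$.
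\end{proof}

In the next three lemmas, $U$ is a solution on $\R^n\times V$ with $V$ open, $0<\rho\le1$, and $\overline B(y,\rho)\subset V$. We write
\[
[U]_{y,\rho}=\sup_{|v-y|\le\rho}\|U^v\|_X .
\]
The constants do not depend on $U$, $V$, $y$, or $\rho$.

\begin{lemma}\label{lint}
Let $r=\rho^{1/m}/2$.
\begin{itemize}
\item[$(a)$] If $\mu$ is a measure on $Q_r$, then $\|\int T_uU^{y+v}\,d\mu(u,v)\|_X\lesssim\|\mu\|\,[U]_{y,\rho}$.
\item[$(b)$] If $\mu$ is a measure on $\overline B(R)\subset\R^n$, then $\|U^y*\mu\|_X\lesssim e^{aR}(1+R/r)^\gamma\|\mu\|\,[U]_{y,\rho}$.
\item[$(c)$] If $|y'-y|\le\rho/4$, then $\|U^{y'}-U^y\|_X\lesssim|y'-y|\max_j[\partial_{y_j}U]_{y,\rho}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(a)$ follows from Lemma~\ref{ldisc}, \eqref{sum}, and (X2). For $(b)$, split $\mu$ into $L\lesssim(1+R/r)^n$ measures $\mu_j$ carried by disjoint sets of diameter at most $r$. Apply $(a)$ to a translate of each, and use $\sum\|\mu_j\|^p\le L^{1-p}\|\mu\|^p$. For $(c)$, write the difference as an integral of $\nabla_yU$ over the segment and apply $(a)$, noting that $r^m\ge\rho/4$.
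\end{proof}

The next lemma recovers a solution from its averages. It is not assumed beforehand that any slice belongs to $X$.

\begin{lemma}\label{lrecover}
For each $s>0$,
\[
\|U^y\|_X\lesssim\rho^{-s/m}\sup\big\{t^s\|U^v*\phi_t\|_X:\ |v-y|\le\rho,\ 0<t\le\rho^{1/m}\big\}.
\]
\end{lemma}

\begin{proof}
For small $\varepsilon$ and solutions $G$ near $Q_2$, \eqref{grad} gives $|G(0)-(G*\phi_\varepsilon)(0)|\lesssim\varepsilon\sup_{Q_1}|G|$. By the Hahn--Banach theorem and Lemma~\ref{ldisc}, we can fix $\varepsilon\in(0,1)$, $w_k\in Q_2$, and $c_k$ such that
\[
G(0)=(G*\phi_\varepsilon)(0)+\sum c_kG(w_k),\qquad\sum|c_k|^p\le2^{-sp-1}.
\]
In particular $\sum|c_k|\le1/2$. Put $r_j=2^{-j-2}\rho^{1/m}$ and $(R_jG)(w)=\sum c_kG(w+\Lambda_{r_j}w_k)$. Then $U=U*\phi_{\varepsilon r_j}+R_jU$ at each $w$ with $w+Q_{2r_j}\subset\R^n\times V$. Since $\sum2r_j=\rho^{1/m}$, we may iterate. On $\R^n\times\{y\}$ this gives
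\[
U=\sum_{j<J}R_0\cdots R_{j-1}(U*\phi_{\varepsilon r_j})+R_0\cdots R_{J-1}U .
\]
At $w$, the last term is at most $2^{-J}\sup_{w+Q_{\rho^{1/m}}}|U|$ in modulus, so it tends to zero locally uniformly. If $M$ is the supremum in the statement, \eqref{sum} yields
\[
\|U^y\|_X^p\lesssim\sum_j2^{-j(sp+1)}(\varepsilon r_j)^{-sp}M^p\lesssim\rho^{-sp/m}M^p.\qedhere
\]
\end{proof}

Let $Y$ be the Banach space of continuous functions with norm $\sup e^{-a|x|}|g(x)|$. It satisfies (X1) and (X2).

\begin{lemma}\label{lpoint}
There is $N$ such that $\|U^y\|_Y\lesssim\rho^{-N}[U]_{y,\rho}$.
\end{lemma}

\begin{proof}
If $X\subset\D'$ continuously, its unit ball is equicontinuous on $\D_1$. Hence $\|g*\phi_t\|_Y\lesssim t^{-s}\|g\|_X$ for some $s$ and all $t\le1$, and we apply Lemma~\ref{lrecover} to the space $Y$.

If $X\subset L^q_{\rm loc}$, the claim follows by translation and dilation from the Hardy--Littlewood inequality $|G(0)|^q\lesssim\int_{Q_1}|G|^q$ for solutions $G$ (cf.\ \cite{FS}). We recall its proof. Assume $G(0)\ne0$ and put $L=2(n+d)/q$. Let $w$ maximize $(1-|w|)^L|G(w)|$ on the unit ball, and set $\varepsilon=(1-|w|)/4$. Then $|G|\le2^L|G(w)|$ on $\overline B(w,2\varepsilon)$. By \eqref{grad}, $|G|\ge|G(w)|/2$ on a ball $\overline B(w,c\varepsilon^2)$. Thus $\int_{Q_1}|G|^q\gtrsim\varepsilon^{Lq}|G(w)|^q\gtrsim|G(0)|^q$.
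\end{proof}

Lemma~\ref{lint}$(b)$ loses a power $\gamma$ when $p<1$. We now show that this loss disappears over convex bases.

\begin{lemma}\label{lconvex}
Let $V\subset\R^d$ be a bounded convex domain and $\kappa>0$. Let $U$ be a solution on $\R^n\times V$ with $\|U^y\|_X\lesssim d_V(y)^{-\kappa}$. Then $y\mapsto U^y$ extends to $\overline V$, continuously into $\D'$, $\D'_X$, and $\D'_Y$. For each $\varphi\in\D$,
\begin{equation}\label{lip}
\|U^y*\varphi_t\|_X\lesssim t^{-m\kappa},\qquad\|(U^y-U^{y'})*\varphi_t\|_X\lesssim|y-y'|\,t^{-m\kappa-m},
\end{equation}
uniformly for $y,y'\in\overline V$ and $0<t\le1$.
\end{lemma}

\begin{proof}
Write $\tau=t^m$. For $\ell\ge0$, let $(A_\ell)$ be the assertion that, for every $\varphi\in\D$,
\[
\|U^y*\varphi_t\|_X\lesssim\tau^{-\kappa}\big(1+\tau/d_V(y)\big)^\ell,\qquad y\in V,\ 0<t\le1.
\]
Lemma~\ref{lint}$(b)$ with $\rho=\frac12\min\{\tau,d_V(y)\}$ gives $(A_\ell)$ for all $\ell\ge\kappa+\gamma/m$.

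Assume $(A_\ell)$ and put $G=U*\varphi_t$. The equation gives $\partial_{y_j}G=\tau^{-1}U*\psi_t$, where $\psi=i\partial_j\varphi$ or $\psi=\Delta\varphi$. So $(A_\ell)$ also bounds these derivatives. Fix $b\in V$ and put $c=d_V(b)$, $D=\operatorname{diam}V$. Suppose that $0<\lambda\le1$, $d_V(v)\ge c\lambda$, $d_V(v')\ge c\lambda$, and $|v-v'|\le D\lambda$. Then $d_V\ge c\lambda$ on $[v,v']$. Cut this segment into at most $1+8D/c$ pieces of length at most $c\lambda/8$, and apply Lemma~\ref{lint}$(c)$ with $\rho=c\lambda/2$. We get
\begin{equation}\label{link}
\|G^v-G^{v'}\|_X\lesssim\lambda\tau^{-\kappa-1}(1+\tau/\lambda)^\ell.
\end{equation}
For $y\in V$ put $y(\lambda)=y+\lambda(b-y)$, so that $d_V(y(\lambda))\ge c\lambda$. Let $J\ge0$ be the least integer with $2^{-J}\lambda\le d_V(y)$. Applying \eqref{link} along the chain $y(\lambda),y(\lambda/2),\dots,y(2^{-J}\lambda),y$ gives
\begin{equation}\label{chain}
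\|G^y-G^{y(\lambda)}\|_X^p\lesssim\tau^{-(\kappa+1)p}\sum_{j=0}^J(2^{-j}\lambda)^p(1+2^j\tau/\lambda)^{\ell p}.
\end{equation}
Take $\lambda=\tau$. Then $\|G^{y(\tau)}\|_X\lesssim\tau^{-\kappa}$ and $2^J\le1+2\tau/d_V(y)$, and
\[
\|G^y\|_X^p\lesssim\tau^{-\kappa p}\sum_{j=0}^J2^{j(\ell-1)p}.
\]
Thus $(A_\ell)$ implies $(A_{\ell-1})$ if $\ell>1$, and $(A_0)$ if $\ell<1$. Starting from a large $\ell\in\mathbb N+\frac12$, we arrive at $(A_0)$. This is the first estimate in \eqref{lip} on $V$. For the second, take $\ell=0$ and $\lambda=|y-y'|/D$. Apply \eqref{chain} to $y$ and to $y'$, and \eqref{link} to $y(\lambda)$ and $y'(\lambda)$.

By Lemma~\ref{lpoint}, all of this also applies to $Y$, with a larger exponent. So $y\mapsto U^y*\varphi$ is Lipschitz into both $X$ and $Y$. The latter shows that $U^y$ has a limit in $\D'$ at each $y_0\in\partial V$, which we call $U^{y_0}$, and that $U^y*\varphi\to U^{y_0}*\varphi$ in $Y$. The former then gives convergence in $X$, and \eqref{lip} passes to the limit.
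\end{proof}

\section{Boundary values of holomorphic functions}\label{convex}

Let $\mathcal O_X(T^V)$ be the space of holomorphic functions $F$ on $T^V$ for which $\|F^y\|_X$ is bounded on compact subsets of $V$. For such $F$, Cauchy's formula and Lemma~\ref{lint}$(a)$ give $\|\partial^\alpha F^y\|_X\lesssim\alpha!R^{|\alpha|}$, with constants depending on $y$. By \eqref{sum}, the map
\begin{equation}\label{vector}
T^V\ni z\mapsto F(\,\cdot+z)\in X
\end{equation}
is locally the sum of a power series with geometrically bounded coefficients. It is thus analytic in the sense used for quasi-Banach spaces (cf.\ \cite{K1}). In particular, $h\mapsto T_hF^y$ is continuous in $X$.

We first transfer information from the boundary to the interior.

\begin{lemma}\label{lcauchy}
Let $V$ be a bounded convex domain, and let $F$ be holomorphic on $T^V$ with $\|F^y\|_X\lesssim d_V(y)^{-s}$ for some $s>0$. Let $\Gamma\subseteq\partial V$ be such that $\{F^{y_0}:y_0\in\Gamma\}$ is bounded in $B_X^{-\kappa}$, where $\kappa>0$. Then, for each compact $K\subset V$,
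\[
\|F^{y_0+\lambda(b-y_0)}\|_X\lesssim\lambda^{-\kappa},\qquad y_0\in\Gamma,\ b\in K,\ 0<\lambda\le1.
\]
\end{lemma}

\begin{proof}
The points with $\lambda\ge1/2$ lie in a compact subset of $V$, so let $\lambda<1/2$. Choose $\varepsilon\in(0,1)$ with $K'=K+\overline B(\varepsilon)\subset V$. We claim that, for $b\in K'$, $\theta=b-y_0$, and $y=y_0+\lambda\theta$,
\begin{equation}\label{claim}
\|F^y*\phi_t\|_X\lesssim t^{-\kappa}(\lambda/t)^{1/p-1},\qquad0<t\le\lambda.
\end{equation}
If $b\in K$, the ball $\overline B(y,\varepsilon\lambda)$ consists of such points, with the same $\lambda$. The lemma therefore follows from \eqref{claim} and Lemma~\ref{lrecover}, used with $\rho=\varepsilon\lambda$ and exponent $\kappa+1/p-1$.

To prove \eqref{claim}, put $G=F*\phi_t$. By Lemma~\ref{lconvex}, $G$ is continuous and $O(e^{a|x|})$ on $\R^n+i\overline V$. Fix an integer $L\ge1/p$ and set
\[
k(\zeta)=\frac1{2\pi i}\,\frac{e^{-(\zeta-i\lambda)^2}}{\zeta-i\lambda}\Big(\frac{2i\lambda}{\zeta+i\lambda}\Big)^L.
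\]
The residue theorem for $k(\zeta)G(x+iy_0+\zeta\theta)$ on the strip $0<\operatorname{Im}\zeta<1$ gives
\begin{equation}\label{strip}
G^y=\int_\R k(u)T_{u\theta}G^{y_0}\,du-\int_\R k(u+i)T_{u\theta}G^b\,du,
\end{equation}
where $|k(u)|\lesssim\lambda^{-1}(1+|u|/\lambda)^{-L-1}e^{-u^2}$ and $|k(u+i)|\lesssim e^{-u^2}$.

The part of the second integral over $[j,j+1)$ is the convolution of $F^b$ with a measure of mass $O(e^{-j^2/2})$ carried by a ball $\overline B(R)$ with $R\lesssim1+|j|$. By Lemma~\ref{lint}$(b)$ and \eqref{sum}, the second integral is $O(1)$ in $X$.

For the first integral, put $I_j=[jt,(j+1)t)$ and $m_j=\int_{I_j}|k|$. The part over $I_j$ equals $m_jT_{jt\theta}\big(F^{y_0}*(\psi^j)_t\big)$, where the functions
\[
\psi^j=m_j^{-1}\int_{I_j}k(u)\,T_{(u/t-j)\theta}\phi\,du
\]
lie in a fixed bounded subset of $\D$. Also $\|T_{jt\theta}\|\lesssim e^{u^2}$ for $u\in I_j$. By Lemma~\ref{lbounded}$(b)$, the $p$-th power of the quasi-norm of the first integral in \eqref{strip} is
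\[
\lesssim t^{-\kappa p}\sum_{j\in\mathbb Z}(t/\lambda)^p(1+|j|t/\lambda)^{-(L+1)p}\lesssim t^{-\kappa p}(\lambda/t)^{1-p}.
\]
This proves \eqref{claim}.
\end{proof}

Here is our first main result. The exponent is the same in all four statements.

\begin{theorem}\label{thconvex}
Let $V\subset\R^n$ be a bounded convex domain, let $\kappa>0$, and let $F$ be holomorphic on $T^V$. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\sup_{y\in V}d_V(y)^\kappa\|F^y\|_X<\infty$.
\item[$(ii)$] The map $y\mapsto F^y$ extends to a continuous map $\overline V\to\D'_X$, and the set of boundary values $\{F^y:y\in\partial V\}$ is bounded in $B_X^{-\kappa}$.
\item[$(iii)$] The set $\{F^y:y\in V\}$ is bounded in $B_X^{-\kappa}$.
\item[$(iv)$] $\sup_{y\in V}\sup_{0<t\le1}t^\kappa\|F^y*\phi_t\|_X<\infty$.
\end{itemize}
If they hold, the boundary values are attained at the Lipschitz rate \eqref{lip}, with $m=1$.
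\end{theorem}

\begin{proof}
Lemma~\ref{lconvex} shows that $(i)$ implies $(ii)$, $(iii)$, and \eqref{lip}. Clearly $(iii)\Rightarrow(iv)$. Lemma~\ref{lrecover} with $\rho=d_V(y)/2$ gives $(iv)\Rightarrow(i)$.

$(ii)\Rightarrow(i)$. By compactness of $\overline V$, the slices are bounded in $\D'_X$, hence in some $B_X^{-s}$. So $(i)$ holds with the exponent $s$, and Lemma~\ref{lcauchy} applies with $\Gamma=\partial V$ and $K=\{b\}$, for any $b\in V$. Each $y\in V$ has the form $y_0+\lambda(b-y_0)$ with $y_0\in\partial V$ and $0<\lambda\le1$. Since $d_V(y)\le\lambda\operatorname{diam}V$, we obtain $(i)$.
\end{proof}

For a truncated cone, the standing hypothesis of \cite[Thm.~3.3]{DPV} reads
\begin{equation}\label{standing}
\{F^y:y\in C,\ r'<|y|<r\}\text{ is a bounded subset of }\D'_X\text{ for each }r'>0.
\end{equation}
In view of Remark~\ref{rsame} and the continuity of \eqref{vector}, that theorem is the case $X=E'$ of the first assertion below.

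\begin{corollary}\label{cwedge}
Let $C$ be an open convex cone and let $F$ be holomorphic on $T^{C(r)}$, with slices in $\D'_X$ satisfying \eqref{standing}. Then $f=\lim_{C\ni y\to0}F^y$ exists in $\D'_X$ if and only if the slices are bounded in $\D'_X$, and if and only if $\|F^y\|_X\lesssim d_{C(r)}(y)^{-s}$ for some $s>0$.

If this is so, $C\ne\R^n$, and $\kappa>0$, then $f\in B_X^{-\kappa}$ if and only if $\|F^y\|_X=O(|y|^{-\kappa})$ as $y\to0$ in each compact subcone of $C$.
\end{corollary}

\begin{proof}
If the limit exists, $\|F^y*\varphi\|_X$ is bounded near $0$, and hence on $C(r)$ by \eqref{standing}. The remaining implications of the first assertion follow from Lemma~\ref{lbounded}$(a)$ and Theorem~\ref{thconvex}. If $f\in B_X^{-\kappa}$, apply Lemma~\ref{lcauchy} with $\Gamma=\{0\}$. For the converse, apply Theorem~\ref{thconvex} to $C'(r')$, where $C'$ is an open convex cone that is a compact subcone of $C$ and $r'$ is small. There $d_{C'(r')}(y)\le|y|$.
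\end{proof}

\section{Non-convex bases and testing sets}\label{general}

In this section $V\subset\R^n$ is a bounded domain, $W=\ch V$, and $H(\xi)=\sup_{y\in V}\xi\cdot y$. We ask for which sets $S\subseteq V$ the estimate
\begin{equation}\label{onS}
\sup_{y\in S}d_V(y)^\kappa\|F^y\|_X<\infty
\end{equation}
forces $F\in\mathcal O_X(T^V)$ to have boundary values. It turns out that even $S=V$ may fail to do so.

\subsection{Thick sets}
For $|\theta|=1$, we call $\{y\in V:\theta\cdot y>H(\theta)-t\}$ a \emph{cap} of $V$ of depth $t$.

\begin{definition}
Let $\beta\ge1$. A set $S\subseteq V$ is \emph{$\beta$-thick} in $V$ if
\begin{equation}\label{thick}
\sup_{y\in S}d_V(y)e^{\xi\cdot y}\gtrsim(1+|\xi|)^{-\beta}e^{H(\xi)},\qquad\xi\in\R^n.
\end{equation}
It is \emph{thick} if it is $\beta$-thick for some $\beta$.
\end{definition}

\begin{lemma}\label{lgeom}
\begin{itemize}
\item[$(a)$] If each cap of depth $t\le1$ contains a point $y\in S$ with $d_V(y)\gtrsim t^\beta$, then $S$ is $\beta$-thick. Conversely, a $\beta$-thick set has this property with any $\beta'>\beta$ in place of $\beta$.
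\item[$(b)$] If $S$ is $\beta$-thick, each $y\in W$ is a convex combination $\sum_{j=1}^{n+2}\lambda_jy_j$ of points of $S$ such that $\prod d_V(y_j)^{\lambda_j}\gtrsim d_W(y)^\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ For the first assertion, use the cap of depth $(1+|\xi|)^{-1}$ in the direction of $\xi$. For the converse, take $\xi=\lambda\theta$ with $\lambda=t^{-\beta'/\beta}$. There is $y\in S$ with $d_V(y)e^{-\lambda(H(\theta)-\theta\cdot y)}\gtrsim\lambda^{-\beta}$. Hence $d_V(y)\gtrsim t^{\beta'}$ and $H(\theta)-\theta\cdot y\lesssim\lambda^{-1}\log(2\lambda)$. So $y$ lies in the cap of depth $t$ when $t\le t_1$, with $t_1>0$ independent of $\theta$. For $t>t_1$, use the point obtained for $t_1$.

$(b)$ Let $\Sigma=\{(v,u):v\in S,\ u\ge-\log d_V(v)\}\subset\R^{n+1}$. Suppose that $y\in W$ and $(y,u_0)\notin\ch\Sigma$. By separation, there is $(\xi,\sigma)\ne0$ with $\xi\cdot v-\sigma u\le\xi\cdot y-\sigma u_0$ on $\Sigma$. Necessarily $\sigma\ge0$. Note that $\xi\cdot y\le H(\xi)-|\xi|d_W(y)$. If $\sigma=0$, then \eqref{thick} fails for large multiples of $\xi$. So we may take $\sigma=1$. Then
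\[
d_V(v)e^{\xi\cdot v}\le e^{H(\xi)-|\xi|d_W(y)-u_0},\qquad v\in S,
\]
and \eqref{thick} gives $e^{u_0}\lesssim(1+|\xi|)^\beta e^{-|\xi|d_W(y)}\lesssim d_W(y)^{-\beta}$. Consequently $(y,M-\beta\log d_W(y))\in\ch\Sigma$ for a large constant $M$. Carath\'eodory's theorem in $\R^{n+1}$ finishes the proof.
\end{proof}

\subsection{Characterization of bases and testing sets}
We need Bochner's theorem with bounds in $X$.

\begin{lemma}\label{lbochner}
Every $F\in\mathcal O_X(T^V)$ extends to an element of $\mathcal O_X(T^W)$. For convex combinations $y=\sum_{j=1}^{n+2}\lambda_jy_j$ of points of $V$,
\begin{equation}\label{conv1}
\|F^y\|_X\lesssim\prod M_j^{\lambda_j},\qquad M_j=d_V(y_j)^{-\gamma}[F]_{y_j,\,d_V(y_j)/2}.
\end{equation}
If $X$ satisfies {\rm(P)}, then for such combinations of points of $W$,
\begin{equation}\label{conv2}
\|F^y\|_X\lesssim\prod\|F^{y_j}\|_X^{\lambda_j}.
\end{equation}
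The constants depend only on $X$ and $V$.
\end{lemma}

\begin{proof}
We may assume $F\ne0$, so that $M_j>0$. Let $\mathcal G$ be the space of holomorphic functions $G$ on $T^W$ such that $e^{-\varepsilon z^2}G$ is bounded on $\R^n+iK$ for each $\varepsilon>0$ and each compact $K\subset W$.

We first check that the Bochner extension of $F$ belongs to $\mathcal G$. Each such $K$ lies in $\ch V'$ for some domain $V'\Subset V$. By Lemma~\ref{lpoint}, $e^{-\varepsilon z^2}F$ is bounded on $T^{V'}$. It takes no new value $\zeta$ on $T^{\ch V'}$, since $(e^{-\varepsilon z^2}F-\zeta)^{-1}$ would extend as well. (This standard argument is also used in \cite[Lemma~5.2]{DPV}.) Thus $F$ and its real translates lie in $\mathcal G$.

For $G\in\mathcal G$, the three lines theorem shows that $\log\sup_x|e^{-z^2}G(z)|$ is convex in $y\in W$. As $W$ is bounded, writing $\Pi=\prod M_j^{\lambda_j}$ we obtain
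\[
|G(iy)|\lesssim\prod_j\big\|e^{-|x|^2}G^{y_j}\big\|_\infty^{\lambda_j}\le\Pi\max_jM_j^{-1}\big\|e^{-|x|^2}G^{y_j}\big\|_\infty .
\]
The Hahn--Banach theorem in $C_0(\R^n)^{n+2}$ gives measures $\mu_j$ with $\|\mu_j\|\lesssim\Pi/M_j$ that represent $G\mapsto G(iy)$ on $\mathcal G$. Applied to the real translates of $F$, the representation reads
\[
F^y=\sum_j\int_{\R^n}e^{-|u|^2}\,T_uF^{y_j}\,d\mu_j(u).
\]
By Lemma~\ref{lint}$(b)$, the shell $k\le|u|<k+1$ contributes a function of quasi-norm $\lesssim e^{ak-k^2}(k+1)^\gamma\,\Pi$. Now \eqref{sum} gives \eqref{conv1}. Choosing $y_j\in V'$ for $y\in\ch V'$, we see that $F\in\mathcal O_X(T^W)$.

Assume (P), and put $\mathbf G(z)=e^{-z^2}F(\,\cdot+z)$. This $X$-valued function is analytic on $T^W$ by \eqref{vector}. It tends to $0$ as $|x|\to\infty$, locally uniformly in $y$. For $s\in\R$ and $\theta\in\R^n$, the function $\zeta\mapsto\|e^{is\zeta}\mathbf G(z+\zeta\theta)\|_X^p$ is subharmonic. The maximum principle on strips, followed by optimization in $s$, shows that $\log\sup_x\|\mathbf G(x+iy)\|_X$ is convex in $y$. This supremum is comparable to $\|F^y\|_X$, whence \eqref{conv2}.
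\end{proof}

All our necessity statements come from the next lemma.

\begin{lemma}\label{lnec}
Assume $\D\subset X$. Let $\Omega\supseteq V$ be open, $S\subseteq V$, and $\kappa>0$. Suppose that $\{F^y:y\in V\}$ is bounded in $\D'_X$ for each $F\in\mathcal O_X(T^\Omega)$ satisfying \eqref{onS}. Then there are $\beta\ge1$ and a compact set $K\subset\Omega$ such that
\begin{equation}\label{nec}
(1+|\xi|)^{-\beta}e^{H(\xi)}\lesssim\sup_{y\in S}d_V(y)e^{\xi\cdot y}+\sup_{y\in K}e^{\xi\cdot y},\qquad\xi\in\R^n.
\end{equation}
If $X=L^q_\eta$ and all these sets of slices are bounded in $B_X^{-\beta\kappa}$ for a given $\beta\geq 1$, then \eqref{nec} holds with that $\beta$.
\end{lemma}

\begin{proof}
The functions in question form a metrizable vector space $\mathcal F$ under the $p$-seminorms \eqref{onS} and $\sup_{y\in K}\|F^y\|_X$, with $K\subset\Omega$ compact. It is complete by Lemma~\ref{lpoint}. The sets
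\[
\{F\in\mathcal F:\|F^y*\phi_t\|_X\le jt^{-j}\text{ for }y\in V,\ 0<t\le1\},\qquad j\in\mathbb N,
\]
are closed by Lemma~\ref{lint}$(b)$ and cover $\mathcal F$ by Lemma~\ref{lbounded}$(a)$. Baire's theorem gives $s$ and $K$ such that
\begin{equation}\label{baire}
t^s\|F^y*\phi_t\|_X\lesssim\sup_{v\in S}d_V(v)^\kappa\|F^v\|_X+\sup_{v\in K}\|F^v\|_X
\end{equation}
for all $F\in\mathcal F$, $y\in V$, and $t\le1$. Under the last hypothesis of the lemma we use the bounds $jt^{-\beta\kappa}$ instead, and get $s=\beta\kappa$.

We test \eqref{baire} on $F(z)=e^{-i\xi\cdot z}g(z)$, where $g(z)=e^{-z^2}$. The inclusions $\D_R\to X$ are continuous by the closed graph theorem. A partition of unity over $\mathbb Z^n$ and the Gaussian decay of $g$ therefore give $N_1$ such that
\[
\|F^v\|_X\lesssim(1+|\xi|)^{N_1}e^{\xi\cdot v}
\]
for $v$ in any bounded set. In particular $F\in\mathcal F$. On the other hand, $F^y*\phi_t=e^{\xi\cdot y}e^{-i\xi\cdot x}h$, where
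\[
h(x)=\int e^{it\xi\cdot u}g^y(x-tu)\phi(u)\,du.
\]
Take $t=\varepsilon/(1+|\xi|)$ with $\varepsilon$ small and fixed. Then $|h|\gtrsim1$ on $\overline B(1)$ and each derivative of $h$ is bounded there, uniformly in $\xi$ and $y\in V$. By (X1),
\[
\|F^y*\phi_t\|_X\gtrsim(1+|\xi|)^{-N_2}e^{\xi\cdot y}
\]
for some $N_2$. Indeed, this is clear with $N_2=0$ if $X\subset L^q_{\rm loc}$. If $X\subset\D'$, pair with $e^{i\xi\cdot x}\overline h\,|\phi|^2$.

Insert both bounds in \eqref{baire} and take the supremum over $y\in V$. Then replace $\xi$ by $\kappa\xi$ and take $\kappa$-th roots. This gives \eqref{nec} for any $\beta\ge(s+N_1+N_2)/\kappa$. For $X=L^q_\eta$ we have $N_1=N_2=0$.
\end{proof}

We can now characterize the testing sets, together with the exponent that they yield.

\begin{theorem}\label{ththick}
Let $V$ be a bounded domain, $S\subseteq V$, $\kappa>0$, and $\beta\ge1$.
\begin{itemize}
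\item[$(a)$] Let $X$ satisfy {\rm(P)} and let $S$ be $\beta$-thick. Then each $F\in\mathcal O_X(T^V)$ with \eqref{onS} extends to $T^W$ and satisfies there the conditions of Theorem~\ref{thconvex} with exponent $\beta\kappa$.
\item[$(b)$] If $S=V$ is $\beta$-thick, the same holds for arbitrary $X$ with exponent $\beta(\kappa+\gamma)$.
\item[$(c)$] If $\D\subset X$ and $S$ is not thick, there is $F\in\mathcal O_X(T^V)$ with \eqref{onS} whose slices are unbounded in $\D'_X$.
\item[$(d)$] If $X=L^q_\eta$ and $S$ is not $\beta$-thick, there is $F\in\mathcal O_X(T^V)$ with \eqref{onS} whose slices are unbounded in $B_X^{-\beta\kappa}$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $y\in W$ as in Lemma~\ref{lgeom}$(b)$. In case $(a)$, \eqref{conv2} gives
\[
\|F^y\|_X\lesssim\prod d_V(y_j)^{-\kappa\lambda_j}\lesssim d_W(y)^{-\beta\kappa}.
\]
In case $(b)$ we use \eqref{conv1} in the same way, with $M_j\lesssim d_V(y_j)^{-\kappa-\gamma}$.

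If no function as in $(c)$ or $(d)$ existed, Lemma~\ref{lnec} would apply with $\Omega=V$. On $K$ we have $\xi\cdot y\le H(\xi)-c|\xi|$ for some $c>0$. So the last term of \eqref{nec} can be absorbed, and \eqref{thick} holds for large $|\xi|$. In particular $S\ne\emptyset$, and then \eqref{thick} also holds for bounded $\xi$. This is a contradiction.
\end{proof}

We do not claim that the exponent in $(b)$ is optimal when $p<1$. It is nevertheless enough to determine the admissible bases without assuming (P).

\begin{theorem}\label{thbases}
Let $V$ be a bounded domain. Suppose that there are $c,N>0$ such that each cap of $V$ of depth $t\le1$ contains a ball of radius $ct^N$. Then the following statements are equivalent for each holomorphic function $F$ on $T^V$:
\begin{itemize}
\item[$(i)$] $\sup_{y\in V}d_V(y)^\kappa\|F^y\|_X<\infty$ for some $\kappa>0$.
\item[$(ii)$] The map $y\mapsto F^y$ extends to a continuous map $\overline V\to\D'_X$.
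\item[$(iii)$] The set $\{F^y:y\in V\}$ is bounded in $\D'_X$.
\end{itemize}
Conversely, if $\D\subset X$ and the condition on caps fails, then for every $\kappa>0$ some $F$ satisfies the estimate in $(i)$ but neither $(ii)$ nor $(iii)$.
\end{theorem}

\begin{proof}
A point $y$ of a cap of depth $t/2$ is the center of an open ball of radius $\min\{d_V(y),t/2\}$ inside the corresponding cap of depth $t$. By Lemma~\ref{lgeom}$(a)$, the condition on caps therefore says exactly that $V$ is thick in itself. For every $V$, $(ii)\Rightarrow(iii)$ holds by compactness, and $(iii)\Rightarrow(i)$ by Lemmas~\ref{lbounded}$(a)$ and~\ref{lrecover}. The rest follows from parts $(b)$ and $(c)$ of Theorem~\ref{ththick}.
\end{proof}

\begin{example}
Let $V=\{y\in\R^2:0<y_1<1,\ |y_2|<y_1^\beta\}$, with $\beta\ge1$. Each point of $\overline V$ is at distance less than $t$ from a point with $d_V\gtrsim t^\beta$, so $V$ is $\beta$-thick in itself. Taking $\xi=(-\lambda,0)$ shows that no smaller exponent works. Hence growth of order $\kappa$ in $L^q_\eta$ gives Besov order $-\beta\kappa$, and in general nothing better.

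For the cusp $0<y_1<1$, $|y_2|<e^{-1/y_1}$, the left side of \eqref{thick} is at most $e^{-2\sqrt\lambda}$ at $\xi=(-\lambda,0)$. Over this base, $(i)\Rightarrow(ii)$ fails for every $X\supset\D$.
\end{example}

\subsection{Truncated wedges}
We return to the hypothesis \eqref{standing}. Under it, convexity of the cone is superfluous, and only the behavior of $S$ at the vertex matters. The relevant condition is that, for some $N$ and all small $t>0$,
\begin{equation}\label{vertex}
\text{there is }v\in S\text{ with }|v|\le t\text{ and }d_{C(r)}(v)\ge t^N.
\end{equation}

\begin{theorem}\label{thcone}
Let $X$ satisfy {\rm(P)}, let $C\ne\R^n$ be a connected open cone, and let $S\subseteq V=C(r)$ and $\kappa>0$. Let $F$ be holomorphic on $T^V$ and satisfy \eqref{standing}. Then statements $(i)$--$(iii)$ of Theorem~\ref{thbases} all hold in each of the following cases:
\begin{itemize}
\item[$(a)$] $C$ is not acute;
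\item[$(b)$] $S$ satisfies \eqref{vertex} and $F$ satisfies \eqref{onS}.
\end{itemize}
Conversely, if $C$ is acute, $\D\subset X$, and \eqref{vertex} fails, then some holomorphic $F$ satisfies \eqref{standing} and \eqref{onS} but has no limit in $\D'_X$ as $y\to0$ in $C$.
\end{theorem}

\begin{proof}
By \eqref{standing} and Lemmas~\ref{lbounded}$(a)$, \ref{lrecover}, and~\ref{lbochner}, we have $F\in\mathcal O_X(T^W)$. Call a subset of $W$ \emph{good} if the corresponding slices are bounded in $\D'_X$. For $\varphi\in\D$, Lemma~\ref{lint}$(b)$ gives $F*\varphi\in\mathcal O_X(T^W)$. Applying \eqref{conv2} to these functions, we see that convex hulls of good sets are good. The open set $A=\{y\in C:r/2<|y|<r\}$ is good by \eqref{standing}.

It suffices to find a good sequence $v_k\to0$. Indeed, each $y\in V\setminus A$ equals $\lambda w$ with $w\in A$ and $0<\lambda<1$. For any $v$,
\begin{equation}\label{comb}
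\lambda w=\lambda w'+(1-\lambda)v,\qquad w'=w-(1-\lambda)v/\lambda.
\end{equation}
If $v=v_k$ with $k$ large, then $w'\in A$. Thus $W\subseteq\ch(A\cup\{v_k:k\in\mathbb N\})$ is good, and we conclude by Lemma~\ref{lbounded}$(a)$ and Theorem~\ref{thconvex} on $W$.

In case $(a)$, $0$ belongs to the closure of $\ch A$. Otherwise $\xi\cdot y\ge1$ on $A$ for some $\xi$, and this $\xi$ would be interior to $C^\ast$. So we can take $v_k\in\ch A$.

In case $(b)$, choose $\overline B(b,2\varepsilon)\subset A$ with $\varepsilon$ small. The set
\[
V_0=\{\lambda w:0<\lambda\le1,\ |w-b|<\varepsilon\}\subset V
\]
is a convex domain with $0\in\partial V_0$. Given $y=\lambda w\in V_0$, take $v$ from \eqref{vertex} with $t=\varepsilon\lambda$. Then $w'\in\overline B(b,2\varepsilon)$ in \eqref{comb}, so \eqref{conv2} gives
\[
\|F^y\|_X\lesssim1+\|F^v\|_X\lesssim\lambda^{-N\kappa}\lesssim d_{V_0}(y)^{-N\kappa}.
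\]
By Theorem~\ref{thconvex}, $V_0$ is good, and we can take $v_k\in V_0$.

For the converse, choose $\xi_0$ with $\xi_0\cdot y\ge|y|$ on $C$, and let $\Omega=\{y:\xi_0\cdot y>0\}$. Every $F\in\mathcal O_X(T^\Omega)$ satisfies \eqref{standing}, by Lemma~\ref{lint}$(b)$. Suppose that each such $F$ with \eqref{onS} has a limit at the vertex. Then its slices over $V$ are bounded in $\D'_X$, and Lemma~\ref{lnec} applies. Take $\xi=-t^{-2}\xi_0$, so that $H(\xi)=0$. For small $t$ the last term of \eqref{nec} is negligible, and we find $v\in S$ with $d_V(v)e^{-|v|/t^2}\gtrsim t^{2\beta}$. Hence $d_V(v)\gtrsim t^{2\beta}$ and $|v|\lesssim t^2\log(1/t)$, which gives \eqref{vertex}.
\end{proof}

\begin{example}
Let $b\in C(r)$ and $S=\{t_kb\}$, where $1>t_k\downarrow0$. Since $d_{C(r)}(t_kb)$ is comparable to $t_k$, condition \eqref{vertex} holds exactly when $\log t_{k+1}/\log t_k$ is bounded. It holds for $t_k=2^{-2^k}$ and fails for $t_k=2^{-k!}$.
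\end{example}

\section{Heat kernel characterization}\label{heat}

We finish with the case $m=2$ of Section~\ref{discrete}. The space $X$ is again subject only to (X1) and (X2). Let $\Phi(x)=(4\pi)^{-n/2}e^{-|x|^2/4}$ and $0<t_0<\infty$.

\begin{theorem}\label{thheat}
Let $\kappa>0$. The formula $U(\,\cdot\,,t)=f*\Phi_{\sqrt t}$ defines a bijection from $B_X^{-2\kappa}$ onto the space of solutions of $\partial_tU=\Delta_xU$ on $\R^n\times(0,t_0)$ such that
\begin{equation}\label{heatbound}
\sup_{0<t<t_0}t^\kappa\|U(\,\cdot\,,t)\|_X<\infty.
\end{equation}
Its inverse is given by $f=\lim_{t\to0^+}U(\,\cdot\,,t)$, the limit being taken in $\D'$ and in $\D'_X$.
\end{theorem}

\begin{proof}
Let $U$ be a solution satisfying \eqref{heatbound}. Lemma~\ref{lconvex} with $V=(0,t_0)$ shows that the limit $f$ exists in both senses and belongs to $B_X^{-2\kappa}$. It also shows that $U*\varphi$ is continuous and $O(e^{a|x|})$ on $\R^n\times[0,t_0]$ for each $\varphi\in\D$. If $f=0$, Tychonoff's uniqueness theorem gives $U*\varphi=0$ for all $\varphi$. So $U$ is determined by $f$.

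Conversely, let $f\in B_X^{-2\kappa}$. By Lemma~\ref{lbounded}$(c)$, $f$ acts continuously on the smooth functions all of whose derivatives are $O(e^{-(a+1)|x|})$. Hence $U(\,\cdot\,,t)=f*\Phi_{\sqrt t}$ is well defined, solves the heat equation, and tends to $f$ in $\D'$. Choose $\chi\in\D$ with $\sum_{k\in\mathbb Z^n}T_{-k}\chi=1$ and put $\varphi^k=\chi\,T_k\Phi$. Then $\|\varphi^k\|_{C^N}\lesssim e^{-|k|^2/8}$ for each $N$. With $r=\sqrt t$,
\[
U(\,\cdot\,,t)=\sum_kT_{-rk}\big(f*(\varphi^k)_r\big)
\]
locally uniformly. By Lemma~\ref{lbounded}$(b)$ and \eqref{sum},
\[
\|U(\,\cdot\,,t)\|_X^p\lesssim r^{-2\kappa p}\sum_ke^{ap\sqrt{t_0}\,|k|-p|k|^2/8}\lesssim t^{-\kappa p}.\qedhere
\]
\end{proof}

By Lemma~\ref{lbounded}$(a)$, $\D'_X=\bigcup_{s>0}B_X^{-s}$. We thus obtain the following corollary, whose case $X=E'$ is \cite[Thm.~7.2]{DPV}.

\begin{corollary}
A distribution belongs to $\D'_X$ if and only if it is the initial value in $\D'$ of a solution to the heat equation that satisfies \eqref{heatbound} for some $\kappa>0$. The initial value is then attained in $\D'_X$.
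\end{corollary}

\end{document}
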